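# A short proof of the sharp Rényi entropy–variance inequality for symmetric log-concave random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Białobrzeski and Nayar proved that, among symmetric log-concave random variables of given variance, every Rényi entropy is minimized by the uniform or the two-sided exponential law. Their proof uses localization and computer-checked estimates. We prove the full theorem, including its equality cases, by differentiating one function of the tails twice. Only one-variable calculus is needed.

## 1. The theorem and earlier work

The Rényi entropy of a real random variable $X$ with density $f$ is
$$h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha ,\qquad \alpha>0,\ \alpha\ne1,$$
and $h_1(X)=-\int f\log f$. We call $X$ *symmetric log-concave* if $f$ is even and $\log f$ is concave.

The function $\frac{\log\alpha}{\alpha-1}=\int_0^1\frac{dz}{1+(\alpha-1)z}$ is strictly decreasing, equals $1$ at $\alpha=1$, and tends to $0$ at infinity. It therefore takes the value $\frac12\log 6$ at exactly one point $\alpha^*$, and $\alpha^*>1$. (Numerically $\alpha^*\approx1.241$, but we never use this.)

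**Theorem** (Białobrzeski–Nayar [1]). *Let $X$ be symmetric log-concave and let $\alpha>0$. Then*
$$h_\alpha(X)\ \ge\ \frac12\log\operatorname{Var}(X)+
\begin{cases}\frac12\log12, & \alpha\le\alpha^*,\\[1mm]
\frac12\log2+\frac{\log\alpha}{\alpha-1}, & \alpha\ge\alpha^*.\end{cases}$$
*For $\alpha<\alpha^*$, equality holds exactly for the uniform laws on symmetric intervals. For $\alpha>\alpha^*$, it holds exactly for the two-sided exponential densities $\frac\lambda2e^{-\lambda|x|}$, $\lambda>0$. For $\alpha=\alpha^*$, it holds exactly for these two families.*

**Earlier work.** Madiman, Nayar and Tkocz [2] proved the case $\alpha\le1$. The only earlier proof of the full theorem that I know is the one in [1]. It has three stages.

1. A comparison of Rényi entropies from [3], based on Prékopa's theorem, reduces the problem to $\alpha=\alpha^*$.
2. Approximation, compactness and the degrees-of-freedom method of Fradelizi and Guédon [4] reduce it to a two-parameter family of densities.
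3. The resulting inequality is differentiated four times in one parameter. Two of the boundary inequalities require the sign patterns of power series, whose coefficients are checked by computer up to orders 16 and 29.

Without symmetry, Melbourne, Nayar and Roberto [5] found the sharp bound for $\alpha\ge1$, again by localization and series expansions. An extension of its Shannon case to all dimensions is announced in [6]. These bounds have smaller constants and do not contain the theorem.

**What is new.** The contribution of this note is the proof. For $\alpha>1$, we show that the function
$$\Phi(x)=\mathbb P(X>x)\,\exp\big(2h_\alpha(X\mid X>x)\big)$$
satisfies
$$\Phi''(x)\ \ge\ \min\{6,\alpha^{2/(\alpha-1)}\}\;\mathbb P(X>x)$$
for almost every $x>0$ in the support of $X$. Integrating against $x\,dx$ gives the theorem.

The argument applies directly to every symmetric log-concave density and to all $\alpha>1$ at once. It uses none of the three stages above and no numerical estimates. The orders $\alpha\le1$ then follow from Jensen's inequality. No result from the references is assumed.

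## 2. Notation and two lemmas

Until the last step of the proof, fix $\alpha>1$ and put
$$p=\frac2{\alpha-1},\qquad L=\min\{6,\alpha^p\}.$$
Then $p\alpha=p+2$, and $\alpha^p-6$ has the sign of $\alpha^*-\alpha$. The inequality to be proved is therefore
$$e^{2h_\alpha(X)}\ge 2L\operatorname{Var}(X).\tag{1}$$

Let $(-\ell,\ell)$, with $0<\ell\le\infty$, be the interior of the support of $f$. On $[0,\ell)$ the density is positive and nonincreasing. On this interval define
$$A(x)=\int_x^\ell f,\qquad B(x)=\int_x^\ell f^\alpha,\qquad a=\frac fA,\qquad b=\frac{f^\alpha}B,\qquad v=-\frac{f'}f .$$
Since $\log f$ is concave on $(-\ell,\ell)$, the functions $f,a,b$ are Lipschitz on $[0,r]$ for every $r<\ell$. All statements involving derivatives are meant almost everywhere, and they may be integrated. Direct differentiation gives
$$A'=-aA,\qquad B'=-bB,\qquad a'=a(a-v),\qquad b'=b(b-\alpha v).\tag{2}$$

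The first lemma collects the consequences of log-concavity that we need.

**Lemma 1.** *We have $0\le v\le b/\alpha$ and $a\le b\le\alpha a$. If $b(0)=a(0)$, then $X$ is uniform. If $b(0)=\alpha a(0)$, then $X$ is two-sided exponential.*

*Proof.* Since $f$ is nonincreasing, $v\ge0$ and $B\le f^{\alpha-1}A$. The latter inequality says that $a\le b$. Equality in it at $0$ forces $f$ to be constant on $[0,\ell)$.

The graph of $\log f$ lies below its tangent lines, so $f(y)\le f(x)e^{-v(x)(y-x)}$. Integrating this bound and its $\alpha$-th power over $y>x$ gives $v\le a$ and $\alpha v\le b$. (Both are trivial where $v=0$.)

The function $D=\alpha B-f^{\alpha-1}A$ tends to $0$ as $x\to\ell$, and
$$D'=-(\alpha-1)f^{\alpha-1}A\,(a-v)\le0 .$$
Hence $D\ge0$, which says that $b\le\alpha a$. If $D(0)=0$, then $v=a$ almost everywhere. By (2), $a$ is then a constant $\lambda$, and $A(x)=\frac12e^{-\lambda x}$. Since $A(x)\to0$ as $x\to\ell$, we get $\ell=\infty$ and $f(x)=\frac\lambda2e^{-\lambda|x|}$. ∎

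**Lemma 2.** *If $s,t\ge0$ and $s+t=1$, then*
$$(s+\alpha t)^p\,\Big(1+\big(1+\tfrac1\alpha\big)st+5s^2\Big)\ \ge\ L,$$
*with strict inequality when $0<t<1$.*

*Proof.* By the weighted AM–GM inequality, $(s+\alpha t)^p\ge\alpha^{pt}\ge L^t$, and the first inequality is strict when $0<t<1$. It remains to show that the second factor is at least $L^s$.

The trapezoid bound for the convex function $1/z$ gives
$$0<\log L\le\frac2{\alpha-1}\int_1^\alpha\frac{dz}z\le1+\frac1\alpha .$$
Using $s^k\le s^2$ for $k\ge2$ in the exponential series, and then $L\le 6$, we obtain
$$\begin{aligned}L^s&\le1+s\log L+s^2(L-1-\log L)\\&=1+st\log L+(L-1)s^2\ \le\ 1+\big(1+\tfrac1\alpha\big)st+5s^2 .\qquad∎\end{aligned}$$

## 3. Proof of the theorem

By Lemma 1, there are continuous functions $s,t:[0,\ell)\to[0,1]$ with $s+t=1$ such that
$$u:=\frac ba=s+\alpha t .$$
In particular, $pb=(p+2t)a$. The function from the introduction is
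$$\Phi=A^{p+3}B^{-p}.$$

**Step 1: differentiate twice.** By (2), $\Phi'=-w\Phi$, where
$$w=(p+3)a-pb=(1+2s)a>0 .$$
Thus $\Phi'$ is negative and locally Lipschitz. Using (2) again, and then $pb=pa+2ta$ and $p\alpha=p+2$, we get
$$\begin{aligned}\frac{\Phi''}\Phi=w^2-w'&=w^2-(p+3)a(a-v)+pb(b-\alpha v)\\&=w^2-aw+av+2ta(b-\alpha v).\end{aligned}$$
Now $w^2-aw=(2s+4s^2)a^2$ and $a^2\Phi=A\,(f^{\alpha-1}A/B)^p=Au^p$. Therefore
$$\Phi''=Au^p\,\big(2s+4s^2+R\big),\qquad\text{where}\quad R=\frac{v+2t(b-\alpha v)}a .\tag{3}$$

**Step 2: estimate.** The expression $R$ is affine in $v$, and $0\le v\le b/\alpha$. So $R$ is at least the smaller of its two endpoint values, $2tu$ and $u/\alpha$. Since $u\ge1$ and $u/\alpha=t+s/\alpha$,
$$R\ \ge\ \min\Big\{2t,\ t+\frac s\alpha\Big\}\ \ge\ t+\frac{st}\alpha .$$
Also $2s+4s^2+t=1+st+5s^2$, because $t=1-s$. Hence (3) and Lemma 2 give
$$\Phi''\ \ge\ A\,(s+\alpha t)^p\Big(1+\big(1+\tfrac1\alpha\big)st+5s^2\Big)\ \ge\ LA,\tag{4}$$
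and the last inequality is strict wherever $0<t<1$.

**Step 3: integrate.** Since $\Phi>0$ and $\Phi'<0$, for every $r<\ell$ we have
$$\int_0^rx\,\Phi''(x)\,dx=\Phi(0)-\Phi(r)+r\Phi'(r)\le\Phi(0).$$
By symmetry, $A(0)=\frac12$ and $B(0)=\frac12\int_{\mathbb R}f^\alpha$, so $\Phi(0)=\frac18e^{2h_\alpha(X)}$. Letting $r\to\ell$ and using (4) and Fubini's theorem, we obtain
$$\frac18e^{2h_\alpha(X)}\ \ge\ \int_0^\ell x\,\Phi''(x)\,dx\ \ge\ L\int_0^\ell xA(x)\,dx=\frac L2\int_0^\ell x^2f(x)\,dx=\frac L4\operatorname{Var}(X).\tag{5}$$
This proves (1).

**Step 4: equality.** Suppose that $X$ is neither uniform nor two-sided exponential. Lemma 1 gives $0<t(0)<1$, so by continuity $0<t<1$ on an interval. Then (4) is strict almost everywhere on that interval, and (5) is strict.

For the two remaining families, the ratio $e^{2h_\alpha(X)}/\operatorname{Var}(X)$ does not depend on the scale.

- The uniform law on $[-1,1]$ has $e^{2h_\alpha}=4$ and variance $\frac13$. It gives equality in (1) exactly when $L=6$, that is, when $\alpha\le\alpha^*$.
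- The density $\frac12e^{-|x|}$ has $e^{2h_\alpha}=4\alpha^p$ and variance $2$. It gives equality exactly when $L=\alpha^p$, that is, when $\alpha\ge\alpha^*$.

This proves the theorem for all $\alpha>1$.

**Step 5: orders $0<\alpha\le1$.** Fix $\gamma\in(1,\alpha^*)$. The number $e^{-h_\alpha(X)}$ is the power mean of order $\alpha-1$ of the random variable $f(X)$. By Jensen's inequality it is nondecreasing in $\alpha$. Thus
$$h_\alpha(X)\ge h_\gamma(X)\ge\tfrac12\log\operatorname{Var}(X)+\tfrac12\log12 .$$
Equality at order $\alpha$ forces equality at order $\gamma$, so $X$ is uniform. Conversely, all Rényi entropies of a uniform law coincide, so it does give equality. ∎

## 4. Remarks on the ideas

The choice of $\Phi$ comes from stating the theorem for every tail of $X$ at once. Applied to the symmetrization of the law of $X-x$ given $X>x$, inequality (1) reads
$$\Phi(x)\ge\frac L2\,\mathbb E(X-x)_+^2 .$$
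The right side has second derivative $LA(x)$. So (4) says that this inequality remains true after differentiating twice.

Repeated differentiation also appears in [1], where it is taken with respect to the length of the flat part of a localized density. Differentiating in the truncation point makes sense for an arbitrary density, which is why localization is not needed here.

The inequalities in Lemma 1 are known. In particular, $b\le\alpha a$ is the bound $h_\alpha\le h_\infty+\frac{\log\alpha}{\alpha-1}$ of Bobkov and Madiman [7] applied to a tail, where $h_\infty=-\log\|f\|_\infty$. Equivalently, $h_\alpha(X\mid X>x)$ is nonincreasing in $x$. Fradelizi, Gavalakis and Rapaport [8] prove this monotonicity for all log-concave laws and determine its equality cases.
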